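# Stationary NOON state of a continuously measured Bose-Einstein condensate in a double-well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tunnel-coupled Bose-Einstein condensate whose population imbalance is monitored by photon counting. We prove that if the bias between the wells is √2 times the tunneling amplitude, weak measurement drives a twin number state of $N$ atoms to a NOON state of two known modes and keeps it there. The mean fidelity tends to one for large $N$, without feedback or postselection. We find the limiting fidelity at every nonzero bias. Of order $N$ photons suffice, and no linear control sequence without feedback can use a smaller order.

## I. Introduction

A Bose-Einstein condensate (BEC) in two wells is a natural system in which to ask how large a quantum superposition can be made. The extreme case is the NOON state, where all $N$ atoms occupy one mode or all occupy an orthogonal one. It can be produced unitarily by nonlinear interactions [1] or state-selective phase gates [2]. Measurement offers another route. Following a scheme for moving condensates [3], Ruostekoski [4] proposed counting photons scattered by a trapped double-well BEC. His simulations with 200 atoms showed two-peaked number distributions. They left open how good these cat states are, how often they occur, and whether they survive at large $N$.

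Later work showed that nondemolition photon counting prepares cats whose splitting depends on the outcome [5,6], and that photon detection can herald spin cats near a critical point [7]. Mazzucchi *et al.* [8] studied the competition with tunneling by simulations and approximate models. Feed-forward gives approximate NOON states at the cost of a fraction of the particles [9], and feedback has been proposed for superpositions of a cavity field [10]. We know of no previous result in which a fixed measurement, with a static linear Hamiltonian, yields an $N$-atom NOON state with both fidelity and probability tending to one.

In this paper we prove that the setup of Ref. [4] does this at one particular bias. Three earlier ideas enter. Isotropic *diffusive* measurement of a spin prepares a single coherent state [11,12]. Precession at the magic angle makes quadratic spin operators isotropic on average [13]. Linear filtering describes a continuously measured oscillator [14]. The group structure used in Refs. [11,12] is absent for photon counting, so we construct estimators from the detection record and bound their errors directly.

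Section II sets out the model and an identity for estimation errors. Section III states and proves the results. Section IV discusses their limitations.

## II. System dynamics

### A. Unitary evolution

Let $b$ and $c$ annihilate atoms in the two wells, and let $N\ge2$. We use the spin $j=N/2$, with $J_z=(b^\dagger b-c^\dagger c)/2$ and $J_x=(b^\dagger c+c^\dagger b)/2$, and write $J_v=v\cdot\mathbf J$. Up to a constant, the Hamiltonian of Ref. [4] is
$$H/\hbar=\xi J_z+2\Omega J_x+2\kappa J_z^2 .$$
We assume $\xi\Omega\neq0$, and $\kappa=0$ except in Sec. III F. The spin then precesses at frequency $\omega=(\xi^2+4\Omega^2)^{1/2}$ about the axis $e=(2\Omega,0,\xi)/\omega$. We put $\cos\vartheta=\xi/\omega$.

For a unit vector $v$, let $|{\pm v}\rangle$ be the eigenstates of $J_v$ with eigenvalues $\pm j$, and let $\Pi_v$ project on their span. They are condensates in two orthogonal modes. We define
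$$P(\psi)=\max_v\|\Pi_v\psi\|^2,\qquad F(\psi)=\max_v\tfrac12\big(|\langle v|\psi\rangle|+|\langle -v|\psi\rangle|\big)^2\le P(\psi).$$
Thus $F$ is the fidelity with the closest NOON state $(|v\rangle+e^{i\chi}|{-v}\rangle)/\sqrt2$. Both quantities are rotation invariant.

### B. Measurement process

A detection in the difference channel of Ref. [4] applies the jump operator $2\sqrt\Gamma J_z$. In the frame that follows the precession, $J_z$ becomes $S(t)=J_{n(t)}$, where $n(t)$ moves on a cone of half-angle $\vartheta$ about $e$. With a bar denoting the average over a period,
$$\Sigma=\overline{nn^T}=\tfrac12\sin^2\!\vartheta\,(1-ee^T)+\cos^2\!\vartheta\,ee^T>0 .$$
At the *magic bias* $\xi^2=2\Omega^2$ we have $\Sigma=1/3$.

We measure time in units of $1/(2\Gamma N)$ and assume
$$\epsilon=2\Gamma N/\omega\le1 .$$
The jump operator is then $S/\sqrt j$ and the period is $2\pi\epsilon$. The mean number of detections up to time $t$ is at most $Nt/2$. The simulations of Ref. [4] have $\epsilon\simeq10^{-3}$.

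### C. Stochastic trajectories

Between detections the unnormalized state obeys $\dot\psi=-S^2\psi/2j$. A detection multiplies it by $iS/\sqrt j$, where the phase is a convention [15]. The map $V$ from the initial vector to the family of unnormalized final vectors, indexed by the record, is a linear isometry.

We write $\psi_t$ for the normalized state, $\langle\cdot\rangle$ for its expectation values, $\mathbb E$ for the average over records, and $\mathcal N_t$ for the number of counts. Averaged observables evolve with the generator $\mathcal LA=-[S,[S,A]]/2j$. For an operator $X$ that may depend on the record, put $\|X\|_t^2=\mathbb E\langle X^\dagger X\rangle$. The operator norm is $\|X\|_\infty$. Positive constants $C,\mu$ depend only on $\vartheta$ and may change from line to line. We often use that the commutator of spin polynomials of degrees $d$ and $d'$ has degree at most $d+d'-1$.

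**Lemma 1.** Let $A(t)$ be Hermitian and absolutely continuous, and let $k(t),r(t)$ be real and bounded, all independent of the record. Define
$$y=\int_0^t(k\,d\mathcal N-r\,dt'),\qquad Y=A-y,$$
$$R=\dot A+\mathcal LA-kS^2/j+r,\qquad D=[A,S]-kS .$$
Then
$$\frac{d}{dt}\|Y\|_t^2=\mathbb E\langle\{Y,R\}+D^\dagger D/j\rangle, \tag{1}$$
$$\|Y\|_T\le\Big(\|Y\|_0^2+\frac1j\int_0^T\|D\|_t^2\,dt\Big)^{1/2}+\int_0^T\|R\|_t\,dt. \tag{2}$$

*Proof.* A detection changes $Y$ to $Y-k$. Hence the derivative in (1) is the mean of
$$\{Y,\dot A+r\}+\big[S(Y-k)^2S-\tfrac12\{S^2,Y^2\}\big]/j .$$
Substituting $(Y-k)S=SY+D$ gives (1). It follows that $\frac d{dt}\|Y\|^2\le2\|Y\|\|R\|+\|D\|^2/j$. The right side of (2) obeys the opposite differential inequality, so it is an upper bound. ∎

## III. Analytical results

### A. The stationary cat state

Let $|m\rangle$ be the number state with $J_z=m$. Reference [4] starts from $m=2$. We write
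$$\eta=\epsilon+N^{-1/5},\qquad \mathcal E(t)=e^{-\mu t}+\eta .$$

**Theorem 1.** Let $\xi^2=2\Omega^2$.

(a) For every pure initial state and every $t\ge0$, $\;1-\mathbb EP(\psi_t)\le C\mathcal E(t)$.

(b) For the initial state $|m\rangle$ and every $t\geq0$,
$$1-\mathbb EF(\psi_t)\le C\big[\mathcal E(t)+|m|\sqrt{t/N}\,\big].$$

For $m=0$ the bound holds at arbitrarily late times, so the NOON state is stationary. By Markov's inequality, at any given late time nearly every trajectory has $F$ close to one when $N$ is large and $\epsilon$ is small. Any infidelity $\delta\gg\eta$ is reached after $O(N\ln(1/\delta))$ photons.

**Theorem 2.** Fix $\xi/\Omega\ne0$, and let $\epsilon\to0$ as $N\to\infty$. For arbitrary pure initial states,
$$\lim_{N\to\infty}\limsup_{t\to\infty}|\mathbb EP(\psi_t)-F_\infty|=0,$$
where
$$F_\infty=\int_0^1\frac{2\sqrt{\beta(z)}}{1+\beta(z)}\,dz,\qquad \beta(z)^2=z^2+\frac{\xi^2}{2\Omega^2}(1-z^2). \tag{3}$$
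For the initial state $|m=0\rangle$ the same holds for $F$.

Thus $F_\infty=1$ only at the magic bias. For small bias, the regime simulated in Ref. [4], $F_\infty$ tends to $4-\pi\simeq0.86$.

We first show that the state localizes near two opposite points of the Bloch sphere. We then show that both peaks narrow to minimum uncertainty, and finally that their weights are equal.

### B. Localization at two points

For a unit vector $u$, define
$$\nu=1+(j^2-J_u^2)/j,\qquad 1\le\nu\le j+1 .$$
On the state with $J_u=\pm(j-l)$, $0\le l\le j$, we have $1+l\le\nu\le1+2l$. So $\nu$ counts the atoms in the minority mode.

**Lemma 2.** For any initial state and any $t\ge2\pi$, there is a unit vector $u$, determined by $\psi_t$, such that $\mathbb E\langle\nu\rangle\le C$.

*Proof.* Take $J_\pm$ with respect to the axis $e$, so that
$$S=\cos\vartheta\,J_e+\tfrac12\sin\vartheta\,(e^{i\omega t}J_++e^{-i\omega t}J_-),$$
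where $\omega=1/\epsilon$ in our units. The first and second harmonics of $S^2$ are nonzero multiples of $\{J_e,J_\pm\}$ and $J_\pm^2$.

Consider a window ending at $t$ that contains a whole number of periods and has length in $(\pi,2\pi]$. Let $X$ be the real or imaginary part of $\{J_e,J_+\}$ or $J_+^2$. There is a sinusoid $w$ with $|w|\le C$ and $\int wS^2=X$ over the window. Apply Lemma 1 on the window with $k=jw$, $r=0$ and $A(t')=\int^{t'}wS^2$. Initially $Y=0$, while $\|R\|_\infty\le Cj$ and $\|D\|_\infty\le Cj^2$. Therefore
$$\mathbb E\,\mathrm{Var}X\le\|X-y\|^2\le Cj^3 .$$

The operator $J_e^2$ needs a separate argument, since it drops out of $S^2$ at the magic bias. Put $B=J_+^2$ and $\langle B\rangle=ae^{i\varphi}$ with $a\ge0$. Apply the inequality $\big||\lambda|-a\big|\le|\lambda-a|$, by the spectral theorem, to the Hermitian matrix $\left(\begin{smallmatrix}0&B\\B^\dagger&0\end{smallmatrix}\right)$ and the vector $(e^{i\varphi}\psi,\psi)$. This gives
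$$\|(\sqrt{B^\dagger B}-a)\psi\|^2\le2\,\mathrm{Var}\,\mathrm{Re}B+2\,\mathrm{Var}\,\mathrm{Im}B .$$
The ladder matrix elements show that $\sqrt{B^\dagger B}$ differs from $j^2-J_e^2$ by at most $Cj$ in norm. Hence $\mathbb E\,\mathrm{Var}J_e^2\le Cj^3$ too.

These five operators and the identity span all $Q_{ab}=\{J_a,J_b\}/2$. The matrix $M=\langle Q\rangle$ is positive semidefinite with trace $j(j+1)$. Let $u$ be its top eigenvector. Since $\sum_{ab}Q_{ab}^2=j(j+1)[j(j+1)-\frac12]$ and $\mathrm{tr}M^2\le j(j+1)\langle J_u^2\rangle$,
$$\sum_{ab}\mathrm{Var}\,Q_{ab}\ge j(j+1)\big(j\langle\nu\rangle-\tfrac12\big)\ge\tfrac12j^3\langle\nu\rangle .$$
Averaging proves the lemma. ∎

### C. Narrowing of the peaks

Fix $u$. Choose orthonormal $e_1,e_2$ with $e_1\times e_2=u$ that diagonalize $\Sigma$ restricted to the plane $u^\perp$. Call the eigenvalues $\sigma_1,\sigma_2$ and put $\beta=\sqrt{\sigma_2/\sigma_1}$. Define the quadratures
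$$x_a=\{J_u,J_{e_a}\}/2j^{3/2},\qquad a=1,2.$$
They are even under $\mathbf J\to-\mathbf J$, so they describe both peaks at once. The ladder matrix elements give
$$x_1^2+x_2^2=\nu-\frac{\nu^2-\nu+1}{j}+\frac{5\nu-4}{4j^2},$$
and hence
$$\nu-\nu^2/j\le x_1^2+x_2^2\le\nu . \tag{4}$$

We write $X=O(G)$ if $\|X\psi\|\le C\|G\psi\|$ for all $\psi$. Because $J_{e_1}^2+J_{e_2}^2=j\nu$, and one ladder step changes $\nu$ by at most 2, we have $J_{e_a}=O(\sqrt{j\nu})$ and $J_{e_a}J_{e_b}=O(j\nu)$. Decompose $n=n_0u+s$ with $s=s_1e_1+s_2e_2$. Then
$$S^2=n_0^2j^2+2j^{3/2}n_0\,s\cdot x+O(j\nu). \tag{5}$$
Using $[J_n,J_v]=iJ_{n\times v}$ and $\nu\le2j$, we also find
$$[x_1,S]=is_2\sqrt j+O(\sqrt\nu),\qquad [x_2,S]=-is_1\sqrt j+O(\sqrt\nu). \tag{6}$$

**Lemma 3.** Start from a unit vector $\phi$ supported on $\nu\le N^{1/5}$, at any phase of the precession. Put $\nu_0=\langle\phi|\nu|\phi\rangle$, and let $1\le T\le\min(1/\epsilon,N^{1/10})$. Then
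$$\Lambda:=\sup_{t\le T}\|\nu\|_t\le CN^{1/10}\sqrt{\nu_0}, \tag{7}$$
and there are real functions $y_1,y_2$ of the record such that
$$\beta^{-1}\|x_1-y_1\|_T^2+\beta\|x_2-y_2\|_T^2\le1+C\nu_0\,\mathcal E(T). \tag{8}$$

*Proof.* Use (1) with $A=\nu$ and $k=r=0$. Here $\|\mathcal L\nu\|_\infty\le C$, and $[\nu,S]=O(\sqrt{j\nu})$ by (4). So $\frac d{dt}\|\nu\|^2\le C\|\nu\|$. Since $\|\nu\|_0^2\le N^{1/5}\nu_0$, Eq. (7) follows.

*The estimator.* A detection is best weighted by $1/n_0$, which must be cut off when the signal is dark. Let $I(t)$ be the indicator of $|n_0|>N^{-2/5}$, and let $h=I/n_0$.

The function $n_0(t)$ is a constant plus a sinusoid, with mean square $u^T\Sigma u\ge1/C$. If it comes close to zero, the amplitude of the sinusoid is therefore bounded below. It follows that $|n_0|\le\delta$ during a fraction at most $C\sqrt\delta$ of a period, for every $\delta>0$. Consequently
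$$\overline{1-I}\le CN^{-1/5},\qquad\overline{|h|}\le CN^{1/5},\qquad |h|\le N^{2/5}. \tag{9}$$

Put $\lambda=2\sqrt{\sigma_1\sigma_2}$ and $g(t)=e^{-\lambda(T-t)}$. To estimate $x_1$, use Lemma 1 with
$$k=\frac{\beta g s_1h}{\sqrt j},\qquad r=jkn_0^2,\qquad A=\alpha\cdot x,$$
$$\alpha(t)=e_1-2\beta\int_t^TgI\,s_1s\,dt' .$$
Note that $A(T)=x_1$.

We need two averaging facts for a function $f$ of period $2\pi\epsilon$. Integration by parts gives $|\int_t^Tg(f-\bar f)|\le C\epsilon\sup|f|$. If $f\ge0$, summing over periods gives $\int_0^Tgf\le C\bar f$. Both also hold with $g^2$ in place of $g$. Since $2\beta\,\overline{s_1s}=\lambda e_1$, these facts and (9) give
$$|\alpha(t)-g(t)e_1|\le C\eta .$$
By (4), the initial term in (2) is then $\|Y\|_0^2\le C\nu_0(e^{-2\lambda T}+\eta^2)$.

*The drift.* By (5), our choices of $\alpha$ and $r$ cancel the leading terms of $R$. What remains is $\mathcal LA+O(g|h|\nu/\sqrt j)$, with $\|\mathcal LA\|_\infty\le C/\sqrt j$. Using (7) and (9),
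$$\int_0^T\|R\|\,dt\le CN^{-1/2}(T+N^{1/5}\Lambda)\le CN^{-1/5}\sqrt{\nu_0}.$$

*The noise.* By (6),
$$D=i\sqrt j\,(\alpha_1s_2-\alpha_2s_1)-kn_0J_u+O\big((1+g|h|)\sqrt\nu\big).$$
The first term is an imaginary scalar and the second is Hermitian, so their squared norms add. Hence
$$\frac{\|D\|}{\sqrt j}\le\big[(g|s_2|+C\eta)^2+\beta^2g^2s_1^2\big]^{1/2}+C(1+g|h|)\sqrt{\Lambda/j}.$$
We square and integrate, noting that $\eta T\le2$. The first term contributes at most
$$\frac{\sigma_2+\beta^2\sigma_1}{2\lambda}+C\eta=\frac\beta2+C\eta .$$
By (9), the cross term contributes at most $CN^{-3/10}\sqrt\Lambda$ and the last term at most $CN^{-2/5}\Lambda$. Both are bounded by $CN^{-1/5}\nu_0$.

Equation (2) now gives $\|x_1-y_1\|_T^2\le\beta/2+C\nu_0\mathcal E(T)$. Exchanging the indices gives the same bound for $x_2$ with $\beta$ replaced by $1/\beta$. ∎

### D. Magic bias: proof of Theorem 1

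**Part (a).** By enlarging $C$ we may assume $t\ge2\pi+1$. Put $T=\min(t-2\pi,1/\epsilon,N^{1/10})$, so that $\mathcal E(T)\le C\mathcal E(t)$.

Let $\psi$ be the state at time $t-T$, and take $u$ from Lemma 2. Let $\phi$ be the normalized projection of $\psi$ on $\nu\le N^{1/5}$, or $|u\rangle$ if that projection vanishes. Truncation does not increase $\langle\nu\rangle$, so Lemma 2 and Markov's inequality give
$$\mathbb E\nu_0\le C,\qquad\mathbb E\|\psi-\phi\|^2\le CN^{-1/5}. \tag{10}$$

Apply Lemma 3 to $\phi$, conditionally on the past. At the magic bias $\beta=1$. Put $d=(y_1e_1+y_2e_2)/\sqrt j$ and $v=(u+d)/|u+d|$. Then
$$j(1-\Pi_v)\le(1+|d|^2)(j^2-J_v^2)=j^2(1+|d|^2)-(J_u+J_d)^2 .$$
Dropping $-J_d^2$ bounds the right side by $j(\nu-1-2y\cdot x+|y|^2)$. Completing the square and using (4), we obtain
$$1-\Pi_v\le(x_1-y_1)^2+(x_2-y_2)^2-1+\nu^2/j .$$
By (7) and (8), $\|(1-\Pi_v)V\phi\|^2\le C\nu_0\mathcal E(T)$, where $V$ refers to the last window. Since $V$ is a linear isometry,
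$$\|(1-\Pi_v)V\psi\|^2\le2\|(1-\Pi_v)V\phi\|^2+2\|\psi-\phi\|^2 .$$
Averaging with (10) proves (a).

**Part (b).** Let $\Theta$ be the antiunitary time reversal, $\Theta\mathbf J\Theta^{-1}=-\mathbf J$. It commutes with $S^2$ and with $iS$, and therefore with the evolution for every record. Up to phases, it maps $|m\rangle$ to $|{-m}\rangle$ and $|v\rangle$ to $|{-v}\rangle$.

For $m=0$ it follows that $\Theta\psi_t\propto\psi_t$. Then $|\langle v|\psi_t\rangle|=|\langle-v|\psi_t\rangle|$ for all $v$, and $F=P$ on every trajectory. This holds at any bias.

For general $m$ we may assume $t\ge1$ and $|m|\le j/2$. Choose $v$ to maximize $P$, and put $p_\pm=|\langle\pm v|\psi_t\rangle|^2$. Then $F\ge P-|p_+-p_-|/2$ and $|p_+-p_-|\le|\langle\mathbf J\rangle|/j+1-P$. It therefore suffices to prove
$$\mathbb E|\langle\mathbf J\rangle|\le C|m|\sqrt{jt}. \tag{11}$$

Now let $V$ refer to the whole interval $[0,t]$. For each record let $w$ be a unit vector along $\langle\mathbf J\rangle$, computed for the initial state $|m\rangle$. Define $Z=V^\dagger J_wV$ and $f(m')=\langle m'|Z|m'\rangle$. Then $f(m)=\mathbb E|\langle\mathbf J\rangle|$, and time reversal gives $f(-m)=-f(m)$.

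For a fixed operator $X$ we have $\|V^\dagger XV-X\|_\infty\le t\sup\|\mathcal LX\|_\infty$. Taking $X=J_a$ and $X=J_a^2$,
$$\|VJ_a-J_aV\|_\infty^2=\big\|J_a^2-\{J_a,V^\dagger J_aV\}+V^\dagger J_a^2V\big\|_\infty\le Cjt .$$
Together with $\|[J_w,J_a]\|_\infty\le j$, this gives $\|[Z,J_+]\|_\infty\le Cj\sqrt{jt}$, where $J_+$ now raises $J_z$. Finally,
$$f(m'+1)-f(m')=\frac{\langle m'+1|[Z,J_+]|m'\rangle}{\langle m'+1|J_+|m'\rangle}.$$
The denominator exceeds $j/2$ on the $2|m|$ steps between $-|m|$ and $|m|$. Summing over these steps proves (11). ∎

### E. General bias: proof of Theorem 2

Fix $T\ge1$, and define $u$ and $\phi$ at time $t-T$ as above. Below, $o(1)$ refers to $N\to\infty$ and is uniform in $t\ge T+2\pi$. The function $\sqrt P$ is a seminorm bounded by the norm. By (10), replacing $\psi$ with $\phi$ therefore changes the final value of $\mathbb EP$ by $o(1)$.

We embed the spin in a two-level system times an oscillator, with canonical quadratures $\hat q,\hat p$. The isometry $\iota$ sends the state $J_u=\pm(j-l)$ to $(\pm1)^l|\pm\rangle|l\rangle$, with $J_u=0$ assigned to the sign $+$. Let $\hat\sigma|\pm\rangle=\pm|\pm\rangle$. The matrix elements of $x_1\pm ix_2$ differ from their oscillator counterparts by at most $C(l+1)^{3/2}/j$. Hence
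$$\iota x_1=\hat q\,\iota+O(\nu/\sqrt j),\qquad\iota x_2=\hat\sigma\hat p\,\iota+O(\nu/\sqrt j).$$
By (7), (8) and (10), the operator
$$\beta^{-1}(\hat q-y_1)^2+\beta(\hat\sigma\hat p-y_2)^2$$
has mean at most $1+Ce^{-\mu T}+o(1)$ in the final state. Its eigenvalues are $1,3,5,\dots$. The final state is therefore within mean square distance $Ce^{-\mu T}+o(1)$ of its ground space. Ground states have the form
$$a_+|+\rangle|G\rangle+a_-|-\rangle|G^*\rangle,$$
where $G$ is the squeezed vacuum centered at $y$ with $\mathrm{Var}\,\hat q=\beta/2$, and $G^*$ is its complex conjugate. So at every bias the cat consists of two minimum-uncertainty peaks.

The center $y$ is bounded in probability. Indeed, (4), (8) and $\|\mathcal L\nu\|_\infty\le C$ give $\mathbb E|y|^2\le C(1+T)$.

Take $v\propto u+y'/\sqrt j$ with $y'\perp u$. For bounded $y'$, the Poisson limit of the binomial amplitudes [16] shows that $\iota|{\pm v}\rangle$ converge uniformly in norm, up to phases, to $|\pm\rangle$ times the Glauber states centered at $(y_1',\pm y_2')$. As $|y'|\to\infty$, their weight on any fixed range of $l$ vanishes, uniformly for large $N$. The largest squared overlap of a Glauber state with $G$ occurs at $y'=y$ and equals $2\sqrt\beta/(1+\beta)$. The same holds for $G^*$. Consequently, after decreasing $\mu$,
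$$\Big|\mathbb EP(\psi_t)-\mathbb E\frac{2\sqrt\beta}{1+\beta}\Big|\le Ce^{-\mu T}+o(1).$$

It remains to average over $u$. With $z=e\cdot u$, the eigenvalues of $\Sigma$ on $u^\perp$ are
$$\sigma_1=\tfrac12\sin^2\vartheta,\qquad\sigma_2=\tfrac12z^2\sin^2\vartheta+(1-z^2)\cos^2\vartheta .$$
Thus $\beta=\beta(z)$ as in (3), and the integrand there is a Lipschitz function of $z^2$. Equation (5) with $n=e$, together with Lemma 2, gives $\|J_e^2/j^2-z^2\|_{t-T}\le C/\sqrt j$. We may therefore replace $z$ by $J_e/j$ and average in the unconditional state $\varrho(t-T)$.

For fixed $N$, $\varrho$ tends to the maximally mixed state. Its purity decreases at a rate proportional to $\mathrm{tr}|[S,\varrho]|^2$, so by LaSalle's invariance principle any limit point commutes with all $S(t)$. These span the spin components, so the limit point is a multiple of the identity. The average becomes a Riemann sum for (3). Letting $t$, $N$ and $T$ tend to infinity in this order proves the claim for $P$. For $m=0$ we have already shown that $F=P$. ∎

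### F. Atomic interactions

The magic bias also averages the interaction to a constant, as in Lee-Goldburg decoupling [13].

**Proposition.** Let $\xi^2=2\Omega^2$ and $\zeta=(N\kappa)^2/(\Gamma\omega)$, with $\omega$ in physical units. At whole multiples of the period, both bounds of Theorem 1 hold for $\kappa\ne0$ with the extra term $Ct(\zeta+1/N)$.

*Proof.* In the rotating frame the Hamiltonian is proportional to $S^2$, and $\overline{S^2}=j(j+1)/3$. Up to a constant it thus equals $\dot G$, where $G$ is periodic and $G(0)=0$. The operator $G$ is a quadratic spin polynomial with coefficients at most $C\theta/j$, where $\theta=|\kappa|j/\omega$. Note that $\theta^2j/\epsilon=\zeta/16$.

The transformation $e^{iG}$ leaves the Hamiltonian
$$H'=e^{iG}\dot Ge^{-iG}-\int_0^1e^{iaG}\dot Ge^{-iaG}da,\qquad\|H'\|_\infty\le\|[G,\dot G]\|_\infty\le C\zeta .$$
It changes $S$ to $S+\Delta$. Here $\|\Delta\|_\infty\le C\theta j$ and $\|\Delta-i[G,S]\|_\infty\le C\theta^2j$, so that $\|[S,\Delta]\|_\infty\le C(\theta j+\theta^2j^2)$. The isometry $V'$ of the transformed problem satisfies
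$$\frac d{dt}V^\dagger V'=V^\dagger\Big(-iH'+\frac{[S,\Delta]-\Delta^2}{2j}\Big)V' .$$
Therefore
$$\|V-V'\|_\infty^2\le Ct(\zeta+\theta+\theta^2j)\le Ct(\zeta+1/N).$$
For each record, use the projector that is optimal at $\kappa=0$. The triangle inequality then gives the claim, since $G$ vanishes after each period. ∎

The scheme thus tolerates interactions with $N|\kappa|\ll\sqrt{\Gamma\omega/t}$.

### G. The number of photons

**Theorem 3.** Let $\kappa=0$, and let $\Omega$, $\xi$ and $\Gamma$ be arbitrary bounded functions of time, fixed in advance. Start from $|m\rangle$, and let $\bar n$ be the mean number of detections up to a fixed final time. Then, with an absolute constant $C$,
$$\mathbb EF\le\mathbb EP\le C\Big(\frac{1+m^2+\bar n}{N}\Big)^{1/3}.$$

For $m^2\ll N$, a nonvanishing fidelity therefore requires of order $N$ photons, which matches Theorem 1.

*Proof.* Put $L=(1+m^2+3\bar n)/j$. We may assume $L\le1$ and $j\ge4$. We use physical time and the rotating frame, where the jump operator is $2\sqrt\Gamma J_{n(t)}$ with $n(t)$ deterministic.

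Let $M_1\ge M_2\ge M_3$ be the eigenvalues of $M=\mathrm{tr}(\varrho Q)$. Their sum is $j(j+1)$. Initially $M_3=m^2$ and $M_1\le j(j+1)/2$. For a unit eigenvector $w$ with eigenvalue $M_i$, the master equation gives
$$w^T\dot Mw=4\Gamma\big[(n\times w)^TM(n\times w)-M_i|n\times w|^2\big].$$
For $i=1,3$ this equals $\dot M_i$ at almost every time. It follows that $M_1$ never increases. Since $M_3\le j(j+1)/3$, we get $M_2\ge j(j+1)/6\ge M_1/3$.

Now let $w$ belong to $M_3$. The detection rate is $4\Gamma n^TMn\ge4\Gamma M_2|n\times w|^2$, while $\dot M_3\le4\Gamma M_1|n\times w|^2$. Integrating gives $M_3\le m^2+3\bar n\le Lj$.

Take $w$ at the final time, and let $E_a$ project on $|J_w|\le a$, where $1\le a\le j/2$. In any coherent state $J_w$ has a binomial distribution. By Stirling's formula, each value with $|J_w|\le j/2$ has probability at most $C/\sqrt j$. So $\|\Pi_vE_a\|_\infty^2\le Ca/\sqrt j$ for every $v$. Splitting the state with $E_a$ and using Chebyshev's inequality,
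$$\sqrt{\mathbb EP}\le(Ca/\sqrt j)^{1/2}+\sqrt{Lj}/a .$$
The choice $a=L^{1/3}\sqrt j$ completes the proof. ∎

## IV. Final remarks

We have shown that the photon counting scheme of Ref. [4], tuned to $\xi=\pm\sqrt2\,\Omega$, has an asymptotically perfect NOON state as its stationary conditional state. Isotropy of the averaged measurement makes each peak a coherent state, and time reversal makes the two weights equal. At other nonzero biases the peaks are squeezed, and the fidelity is given by Eq. (3).

The axis $v$ and the phase $\chi$ are random, but the detection record determines them. One final rotation, made with tunneling and bias pulses, turns the state into $(|N,0\rangle+|0,N\rangle)/\sqrt2$ in the two wells. No control based on the record is needed before that step.

As in Ref. [4], we assumed two modes, no atom loss and ideal detection. The results persist when it is unlikely that any photon is missed, which requires an inefficiency much smaller than $1/(Nt)$. The constants have not been evaluated and the exponent $1/5$ is not claimed to be optimal, so we make no numerical prediction at $N=200$. For $m\neq0$, equal weights are proved only for $t\ll N/m^2$. Theorem 3 does not restrict schemes that use feedback or nonlinear interactions.
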